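\documentclass{article}

\usepackage{amsmath}
\usepackage{times}
\usepackage{natbib}

\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cpr}{cpr}

\begin{document}

\title{On a short proof of the formula linking marginal and conditional logistic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a binary mediator is dropped from a logistic regression, the effect of the treatment changes. Stanghellini and Doretti found the exact form of this change: the marginal slope is a sum of three conditional parameters, each with a bounded multiplier. We give a short proof of their formula. The marginal slope is the difference between cases and non-cases in the mean of the score with respect to the treatment. This score is a sum of three residuals, and their three mean differences are the three multipliers, already in their stated form. Only the slopes of the conditional logits enter the argument, so it also covers covariates, interactions of any order and nonlinear treatment effects. For any number of binary mediators it gives an exact formula in a single marginalization.
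\end{abstract}

\section{Introduction}

This note concerns the effect of a treatment $X$ on a binary outcome $Y$, before and after conditioning on a binary variable $W$. In mediation analysis, the link between the two effects shows how much is transmitted by $W$. In sensitivity analysis, it shows how far an analysis that ignores $W$ can be misled.

For linear regression the link is the formula of \citet{Cochran1938}, and a version for quantile regression is due to \citet{Cox2007}. \citet{SD2019} obtained the logistic version, Equation~\eqref{eq:main} below, allowing for an interaction and assuming no conditional independence. Their proof first reverses the conditioning, to write the logit of $W$ given $Y$ and $X$ as an explicit nonlinear function of the parameters, and differentiates that function. A second use of Bayes' rule brings in a log relative risk, which is differentiated for each value of $W$. The formula follows by substituting one derivative in the other and collecting terms.

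Several papers have returned to the subject. \citet{Wang2021} gives equivalent formulas of a simpler form, and \citet{Raggi2023} develop a path analysis with one or more binary mediators. For a discrete treatment, \citet{Forcina2022} relates the result to an identity of \citet{Evans2015} for marginal log-linear parameters. \citet{Gasparin2023} obtain an approximation for a continuous mediator. Our account of the first two papers rests on their abstracts. The step-by-step comparison made here is with the arXiv version of \citet{SD2019}, whose equation numbers we use when citing it.

The proof we propose takes one derivative, that of the logarithm of the joint probability of $Y$ and $W$, and averages it at each level of $Y$. The reversed regression is never computed, the values of $W$ are not treated separately, and no terms have to be collected. The tool is the classical fact that a marginal score is the conditional mean of the joint score. It goes back to \citet{Fisher1925} and is familiar from the EM algorithm \citep{Louis1982}; here it takes one line, which we include. Our contribution is to notice that this fact, applied to the treatment value in place of a parameter, yields the formula term by term. The formula itself remains that of Stanghellini and Doretti.

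Section~2 states the results for one mediator and Section~3 those for several. The complete proof of the main formula and its bounds is Appendix~1.

\section{Theory}

Let $Y$ and $W$ take values in $\{0,1\}$, let $X$ be continuous, and write $\logit p=\log\{p/(1-p)\}$. Assume that
\begin{equation}\label{eq:y}
\logit P(Y=1\mid X=x,W=w)=\beta_0+\beta_x x+\beta_w w+\beta_{xw}xw
\end{equation}
and
\begin{equation}\label{eq:w}
\logit P(W=1\mid X=x)=\gamma_0+\gamma_x x,
\end{equation}
with arbitrary real coefficients. The quantity of interest is the marginal slope
\begin{equation}\label{eq:slope}
\beta(x)=\frac{d}{dx}\logit P(Y=1\mid X=x).
\end{equation}
Define the two risk differences
\begin{align*}
\Delta_y(x)&=P(Y=1\mid W=1,X=x)-P(Y=1\mid W=0,X=x),\\
\Delta_w(x)&=P(W=1\mid Y=1,X=x)-P(W=1\mid Y=0,X=x).
\end{align*}
The main result of \citet{SD2019} is that, for every $x$,
\begin{equation}\label{eq:main}
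\begin{split}
\beta(x)&=\beta_x\{1-\Delta_y(x)\Delta_w(x)\}\\
&\quad+\beta_{xw}\{P(W=1\mid Y=1,X=x)-\Delta_w(x)P(Y=1\mid W=1,X=x)\}\\
&\quad+\gamma_x\Delta_w(x),
\end{split}
\end{equation}
where both expressions in braces lie in $[0,1]$ and $\Delta_w(x)$ lies in $[-1,1]$.

The proof in Appendix~1 gives the three multipliers a common meaning. They are the differences in mean, between units with $Y=1$ and units with $Y=0$ at the given $x$, of
\[
Y-E(Y\mid X,W),\qquad W\{Y-E(Y\mid X,W)\},\qquad W-E(W\mid X).
\]
Thus each parameter is paired with the residual of the regression it belongs to, times the variable, if any, with which it makes $X$ interact.

The special cases noted by Stanghellini and Doretti can be read from~\eqref{eq:main}. With $\beta_w=\beta_{xw}=0$ both risk differences are zero, so $\beta(x)=\beta_x$ and the effect is collapsible \citep{Xie2008}. With $\gamma_x=0$, a sign shared by $\beta_x$ and $\beta_{xw}$ cannot be reversed \citep{CoxWermuth2003}. With $\gamma_x=\beta_{xw}=0$ we get the attenuation $|\beta(x)|\le|\beta_x|$ \citep{NeuhausJewell1993}.

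Covariates $C$ need no further calculation. Let the right-hand sides of~\eqref{eq:y} and~\eqref{eq:w} be replaced by any real functions $\eta(x,w,c)$ and $\zeta(x,c)$ differentiable in $x$, and let a prime denote $\partial/\partial x$. Then~\eqref{eq:main} and its bounds hold conditionally on $C=c$, with the substitutions
\begin{equation}\label{eq:subst}
\beta_x\mapsto\eta'(x,0,c),\qquad
\beta_{xw}\mapsto\eta'(x,1,c)-\eta'(x,0,c),\qquad
\gamma_x\mapsto\zeta'(x,c);
\end{equation}
see Appendix~3. In models with interactions up to the second order, these three slopes are $\beta_x+\sum_j\beta_{xc_j}c_j$, $\beta_{xw}$ and $\gamma_x+\sum_j\gamma_{xc_j}c_j$, which gives their Equation~(6).

When $X$ is binary, the slope is replaced by the logarithm of the cross-product ratio $\cpr(Y,X)$ of the marginal table. Their Equation~(7) states that
\begin{equation}\label{eq:bin}
\log\cpr(Y,X)=\beta_x+\beta_{xw}+\log R(0)-\log R(1),
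\end{equation}
where
\[
R(x)=\frac{P(W=1\mid Y=1,X=x)}{P(W=1\mid Y=0,X=x)}.
\]
For completeness, Appendix~2 derives this and its extensions.

\section{Multiple mediators}

Consider binary mediators generated in the order $W_k,\ldots,W_1$ and followed by the outcome, which we also denote by $W_0=Y$. Let $H_j=(W_{j+1},\ldots,W_k)$ collect the mediators that precede $W_j$, with $H_k$ empty. For continuous $X$, assume only that
\begin{equation}\label{eq:system}
\logit P(W_j=1\mid X=x,H_j=h)=\eta_j(x,h),\qquad j=0,\ldots,k,
\end{equation}
with each $\eta_j$ real and differentiable in $x$. This includes every system of logistic regressions on a directed acyclic graph with this ordering. Any covariates are held fixed throughout.

In this setting \citet{SD2019} remove one mediator at a time and linearize the intermediate logit by a Taylor expansion. The score allows all mediators to be removed together. Define the following functions of $x$ and $H_j$:
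\begin{align*}
\Delta_j&=P(W_j=1\mid Y=1,H_j,X=x)-P(W_j=1\mid Y=0,H_j,X=x),\\
\omega_j&=\var(Y\mid H_j,X=x)/\var(Y\mid X=x).
\end{align*}
In particular $\Delta_0=1$ and $\omega_k=1$. Writing $E_x$ for expectation given $X=x$, we show in Appendix~3 that
\begin{equation}\label{eq:multi}
\beta(x)=\sum_{j=0}^k E_x\{\eta_j'(x,H_j)\,\omega_j\Delta_j\},
\end{equation}
with $|\Delta_j|\le1$, $\omega_j>0$ and $E_x(\omega_j)\le1$.

The two useful features of~\eqref{eq:main} are therefore retained. A term $\theta x\prod_{i\in A}w_i$ in $\eta_j$ contributes $\theta E_x(\omega_j\Delta_j\prod_{i\in A}W_i)$ to the sum, and so its contribution vanishes with $\theta$. The multiplier of $\theta$ lies in $[-1,1]$, and in $[0,1]$ when $j=0$. For example, take $k=2$ and interactions up to the second order, so that
\[
\eta_0'=\beta_x+\beta_{xw_1}W_1+\beta_{xw_2}W_2,\qquad
\eta_1'=\gamma_{1,x}+\gamma_{1,xw_2}W_2,\qquad
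\eta_2'=\gamma_{2,x}.
\]
Then, exactly,
\begin{align*}
\beta(x)&=\beta_xE_x(\omega_0)+\beta_{xw_1}E_x(\omega_0W_1)+\beta_{xw_2}E_x(\omega_0W_2)\\
&\quad+\gamma_{1,x}E_x(\omega_1\Delta_1)+\gamma_{1,xw_2}E_x(\omega_1\Delta_1W_2)+\gamma_{2,x}\Delta_2.
\end{align*}
The first multiplier is the fraction of the variance of $Y$ that the mediators leave unexplained. An attenuation factor of this form appears in \citet{Neuhaus1991} and \citet{NeuhausJewell1993}, for omitted variables independent of the treatment.

\appendix

\section*{Appendix 1}

Fix $x$ and take all probabilities and moments conditionally on $X=x$. Put $p_w=P(Y=1\mid W=w)$, $\pi=P(W=1)$ and $f(y,w)=P(Y=y,W=w)>0$. Let $U=(\log f)'(Y,W)$ be the score with respect to $x$. For any random variable $Z$, let
\[
D(Z)=E(Z\mid Y=1)-E(Z\mid Y=0).
\]
Since $P(Y=y)=\sum_w f(y,w)$ and $f'=f\,(\log f)'$,
\begin{equation}\label{eq:fisher}
\{\log P(Y=y)\}'=\frac{\sum_w f(y,w)\,(\log f)'(y,w)}{\sum_w f(y,w)}=E(U\mid Y=y).
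\end{equation}
Hence $\beta(x)=D(U)$.

A binary variable with logit $\eta$ and mean $\mu$ takes the value $v$ with log probability $v\eta-\log(1+e^{\eta})$, whose derivative is $\eta'(v-\mu)$. Apply this to the two factors of $f(y,w)=P(Y=y\mid W=w)P(W=w)$. As $W$ is binary, $p_W=p_0+\Delta_yW$ and $Wp_W=p_1W$, so
\begin{equation}\label{eq:score}
\begin{split}
U&=(\beta_x+\beta_{xw}W)(Y-p_W)+\gamma_x(W-\pi)\\
&=\beta_x(Y-p_0-\Delta_yW)+\beta_{xw}(WY-p_1W)+\gamma_x(W-\pi).
\end{split}
\end{equation}
The map $D$ is linear and sends constants to zero. By its definition, $D(Y)=1$, $D(W)=\Delta_w$ and $D(WY)=P(W=1\mid Y=1)$. Applying $D$ to~\eqref{eq:score} gives
\[
\beta(x)=\beta_x\{1-\Delta_y\Delta_w\}+\beta_{xw}\{P(W=1\mid Y=1)-p_1\Delta_w\}+\gamma_x\Delta_w,
\]
which is~\eqref{eq:main}.

For the bounds, $\Delta_y$ and $\Delta_w$ are differences of probabilities and so lie in $[-1,1]$. They have the same sign, because $\Delta_y\var(W)=\cov(Y,W)=\Delta_w\var(Y)$. Thus $0\le1-\Delta_y\Delta_w\le1$. The second expression in braces equals $(1-p_1)P(W=1\mid Y=1)+p_1P(W=1\mid Y=0)$, an average of two probabilities, as Stanghellini and Doretti observe. This completes the proof.

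\section*{Appendix 2}

For binary $X$ we start, as they do, from Bayes' rule in odds form. It is enough to use it at $W=1$:
\[
\logit P(Y=1\mid X=x)=\logit P(Y=1\mid X=x,W=1)-\log R(x).
\]
Subtract the equation at $x=0$ from the equation at $x=1$. By~\eqref{eq:y} the conditional logit changes by $\beta_x+\beta_{xw}$, which proves~\eqref{eq:bin}. Model~\eqref{eq:w} is not used, so $W$ may equally be a confounder.

Conditionally on $C=c$, with interactions up to the second order, the change is $\beta_x+\beta_{xw}+\sum_j\beta_{xc_j}c_j$. This gives their Equation~(9). With $k$ mediators, use the event $W_1=\cdots=W_k=1$ in place of $W=1$. Writing $\mathbf 1$ for a vector of ones, the change is $\eta_0(1,\mathbf 1)-\eta_0(0,\mathbf 1)$ and
\[
R(x)=\prod_{j=1}^k\frac{P(W_j=1\mid Y=1,H_j=\mathbf 1,X=x)}{P(W_j=1\mid Y=0,H_j=\mathbf 1,X=x)}.
\]
For their model with $k=2$ this is their Equation~(12).

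\section*{Appendix 3}

Appendix~1 uses the form of the two models only in the first line of~\eqref{eq:score}, through the derivatives of their logits. As $W$ is binary,
\[
\eta'(x,W,c)=\eta'(x,0,c)+\{\eta'(x,1,c)-\eta'(x,0,c)\}W.
\]
Given $C=c$, that line therefore holds with the substitutions~\eqref{eq:subst}, and so does the rest of the proof.

To prove~\eqref{eq:multi}, condition again on $X=x$ and let $f$ be the joint probability of the outcome and all the mediators. Equation~\eqref{eq:fisher} holds with $w$ ranging over $\{0,1\}^k$, so $\beta(x)=D(U)$. By~\eqref{eq:system}, $f$ has $k+1$ binary factors, and
\[
U=\sum_{j=0}^kU_j,\qquad U_j=\eta_j'(x,H_j)\{W_j-E(W_j\mid H_j)\}.
\]
Because $Y$ is binary, $\cov(Y,Z)=\var(Y)D(Z)$ for every $Z$. The same identity given $H_j$ reads $\cov(Y,W_j\mid H_j)=\var(Y\mid H_j)\Delta_j$. Since $E(U_j\mid H_j)=0$,
\begin{align*}
\var(Y)D(U_j)=E(YU_j)&=E\{\eta_j'(x,H_j)\cov(Y,W_j\mid H_j)\}\\
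&=E\{\eta_j'(x,H_j)\var(Y\mid H_j)\Delta_j\}.
\end{align*}
Dividing by $\var(Y)$ and summing over $j$ gives~\eqref{eq:multi}. Finally, $\Delta_j$ is a difference of probabilities, $\omega_j>0$ because $f>0$, and $E(\omega_j)\le1$ by the law of total variance.

\end{document}
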